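# Analytic isomorphisms between affine surfaces with a large group of automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field, such as $\mathbb Q_p$ or $\mathbb C((t))$. We prove that every rigid analytic isomorphism between normal affine $K$-surfaces admitting an additive group action is a limit of algebraic isomorphisms. In particular, two such surfaces are isomorphic as soon as their analytifications are, and $\mathrm{Aut}(S)$ is dense in $\mathrm{Aut}(S^{\rm an})$.

## Introduction

Every analytic isomorphism between smooth affine curves is algebraic. This fails for any affine surface with a non-trivial action of $\mathbb G_a$: one can move along the orbits by an entire invariant function, as in $(x,y)\mapsto(x,y+f(x))$. Over an algebraically closed field of characteristic $0$, the normal affine surfaces with such an action are exactly those for which $\mathrm{Aut}^\circ(S)$ is not an algebraic group [PZ].

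The richest ones are the Gizatullin surfaces, which carry two independent actions [DG, BD1]. Blanc and Dubouloz [BD2] found that such a surface may have uncountably many inequivalent $\mathbb A^1$-fibrations. Moreover, the quotient of $\mathrm{Aut}(S)$ by the subgroup generated by all algebraic subgroups may contain a free group of uncountable rank. The analytic automorphism group contains, in addition, the entire shears along all these fibrations and their convergent infinite products. One would like to know whether it contains anything essentially new, and whether the analytic space still determines the surface.

Over $\mathbb C$, the first question was answered for the plane by Andersén and Lempert [AL]. Their theory extends to smooth surfaces of the family of [BD2] (see [AKP]), but it only reaches automorphisms isotopic to the identity. The second question has a negative answer in general: the substitution $z\mapsto e^{x/2}z$, of a kind used in [FM], identifies the non-isomorphic surfaces $x^2y=z^2-1$ and $x^2y=z^2-1-x$. For complex Gizatullin surfaces it is, as far as we know, open even for the surfaces $xy=P(z)$, and we do not settle that case. We answer both questions over non-archimedean fields.

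**Theorem 1.** *Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field is perfect, of any characteristic. Let $X$ and $Y$ be geometrically integral normal affine surfaces over $K$, each admitting a non-trivial $\mathbb G_a$-action. Then for every isomorphism of rigid analytic spaces $\Phi\colon X^{\rm an}\to Y^{\rm an}$, there are isomorphisms $\varphi_i\colon X\to Y$ such that $\varphi_i\to\Phi$ and $\varphi_i^{-1}\to\Phi^{-1}$ uniformly on affinoid subsets. In particular:*

1. *$X^{\rm an}\simeq Y^{\rm an}$ if and only if $X\simeq Y$;*
2. *$\mathrm{Aut}(X)$ is dense in $\mathrm{Aut}(X^{\rm an})$.*

The surfaces may be singular, and no isotopy assumption is made on $\Phi$. For the plane, the theorem says that every $p$-adic entire automorphism is a limit of products of affine and triangular polynomial maps.

The main case is that of Gizatullin surfaces. We present them as deformations of toric surfaces by terms of lower order, using systems of generators that we call *frames*. This is in the spirit of Pinkham's deformations of cones [Pin]. The action of elementary moves on the space of frames is a relative of the action on "tails" of Danilov and Gizatullin [DG], and of the fibered modifications and reversions of [BD1].

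Each frame defines a family of affinoids with toric reduction. The key step is to show that $\Phi$ sends a large affinoid of this kind onto another one. For the plane in residue characteristic $0$, this is close to Sathaye's theorem on $\mathbb A^2$-fibrations [Sat], which fails in positive residue characteristic [Asa]. We argue instead by reducing analytic $\mathbb G_a$-actions, an analytic form of Makar-Limanov's passage to the associated graded ring (see [DHM]).

The first section introduces frames and studies additive actions and Picard groups of framed algebras. The second treats the associated norms. In the third we prove Theorem 1 for surfaces admitting a frame, and in the last for all the others.

## 1. Frames on affine surfaces

### 1.1. Framed algebras

**1.1.1.** Given coprime integers $0\le q<n$, we set
$$\Lambda=\{(a,b)\in\mathbb Z^2\mid a\equiv qb \bmod n\},\qquad \Gamma=\Lambda\cap\mathbb N^2,$$
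and we order $\Lambda$ componentwise. The minimal non-zero elements of $\Gamma$ form its Hilbert basis $H=\{h_0,\dots,h_{r+1}\}$, where
$$h_0=\xi=(n,0),\qquad h_1=\zeta=(q,1),\qquad h_{r+1}=\eta=(0,n).$$
Two consecutive elements of $H$ form a basis of $\Lambda$, and each $m\in\Gamma$ is in a unique way a non-negative combination of two consecutive ones.

For a ring $B$, the algebra $B[\Gamma]$ is the degree $0$ part of $B[u,v]$ for the $\mathbb Z/n$-grading $\deg u=1$, $\deg v=-q$. Over a field, it defines a normal toric surface with trivial Picard group and class group $\mathbb Z/n$. This surface is smooth outside its *vertex* $u=v=0$, and singular there if $n>1$.

**Definition 1.1.2.** Let $(e_h)_{h\in H}$ be elements of a $B$-algebra $A$. For $m=\alpha h_i+\beta h_{i+1}$ with $\alpha,\beta\in\mathbb N$, set $e_m=e_{h_i}^\alpha e_{h_{i+1}}^\beta$. We call $e$ a *frame* of type $\Gamma$ if $(e_m)_{m\in\Gamma}$ is a $B$-basis of $A$ and
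$$e_me_{m'}=e_{m+m'}+\sum_{0<m''<m+m'}c_{m,m'}^{m''}\,e_{m''}.$$
The $e_h$ then vanish at a common $B$-point, the *base point*. The frame is *monomial* if all the structure constants $c^{m''}_{m,m'}$ vanish. We always write
$$x=e_\xi,\qquad z=e_\zeta,\qquad y=e_\eta .$$
Exchanging the two coordinates of $\mathbb Z^2$ gives the *mirror* frame, in which $x$ and $y$ exchange roles.

**1.1.3.** The graded algebra of $A$ for the degree $a+b$ is $B[\Gamma]$. Hence $A$ is finite over $B[x,y]$, and it is a normal domain if $B$ is a field or a discrete valuation ring.

Lift a finite set of binomial relations of $\mathbb Z[\Gamma]$ to $A$. By induction on the degree, all structure constants are universal integral polynomials in finitely many of them. These polynomials are homogeneous when $c^{m''}_{m,m'}$ is given weight $m+m'-m''$. Framed algebras of type $\Gamma$ are therefore the points of an affine scheme $\mathcal M$ of finite type over $\mathbb Z$. We write $\lambda(e)\in\mathcal M(B)$ for the point defined by $e$.

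### 1.2. Moves

For $m=i\xi+j\zeta$ with $j\ge0$, we write $[m]=x^iz^j\in B((x^{-1}))[z]$. The *leading term* of an element of this ring is found by maximizing first $j$ and then $i$.

**Lemma 1.2.1.**

1. *Let $A\subset B((x^{-1}))[z]$ be a subalgebra containing $x$ and $z$. Suppose that it has a basis $(f_m)_{m\in\Gamma}$ such that the leading term of $f_m$ is a unit times $[m]$. Let $s$ be a $B$-point where $x$ and $z$ vanish. Then $A$ has a unique frame based at $s$ with $e_\xi=x$ and $e_\zeta=z$.*
2. *Every framed algebra arises in this way, and lies in $B[x,z][1/P]$ for some non-constant monic $P\in B[x]$.*

*Proof.* Let $\mathrm{pr}$ be the projection onto the span of the $[m]$ with $m\in\Gamma$. In the situation of (1), it is bijective on $A$, being triangular for a well-order. Define $e_h\in A$ by
$$\mathrm{pr}(e_h)\in[h]+B,\qquad e_h(s)=0.\tag{1}$$
The leading term of $e_h$ is $[h]$. Its other non-constant terms have no larger $b$-coordinate, and lie outside $\Gamma$, so they have $a<0$. They are thus smaller than $h$ in the componentwise order. It follows that each $e_m$ is $[m]$ plus componentwise smaller terms. Applying $\mathrm{pr}$ shows that $e$ is a frame.

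Conversely, let $e$ be a frame, and let $m_j$ be the least element of $\Gamma$ with $b=j$. The $x^ie_{m_j}$ form a basis of $A$ that is unitriangular with respect to $(e_m)$. Expanding $z^j=e_{j\zeta}$ in this basis gives
$$P_j(x)\,e_{m_j}=z^j+\sum c_{i,j'}\,x^ie_{m_{j'}},\qquad j'<j,\quad i\xi+m_{j'}<j\zeta,$$
with $P_j$ monic of degree $\lfloor jq/n\rfloor$. Monic polynomials are invertible in $B((x^{-1}))$. Hence $A$ embeds in $A\otimes_{B[x]}B((x^{-1}))=B((x^{-1}))[z]$, by a map determined by $x$ and $z$.

By induction on $j$, each $e_m$ is $[m]$ plus componentwise smaller terms. As $A$ is finitely generated, this proves (2). Since $0$ is the only element of $\Gamma$ below $h\in H$, the frame satisfies the conditions (1), which proves uniqueness. ∎

**1.2.2.** By Lemma 1.2.1, the following *moves* turn a frame into another frame of the same algebra, with the same base point:

- $T_\chi$ replaces $e_m$ by $\chi(m)e_m$, for $\chi\in\mathrm{Hom}(\Lambda,B^*)$;
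- $U^+_g$ replaces $(x,z)$ by $(x,z+g(x))$, for $g\in xB[x]$;
- $U^-_g$ is the move $U^+_g$ applied to the mirror frame.

By uniqueness, the moves commute with base change and $U^\pm_gU^\pm_{g'}=U^\pm_{g+g'}$. Apply this to the universal framed algebra. We see that the new frame depends polynomially on $\lambda(e)$ and on the parameters of the move. We also obtain algebraic actions on $\mathcal M$ of a torus and, after bounding $\deg g$, of vector groups. Translating $x$ and $z$, we can moreover base a frame at any $B$-point.

On $B[\Gamma]$, the move $U^+_g$ is induced by the automorphism $v\mapsto v+u^{-q}g(u^n)$. So moves send monomial frames to monomial frames.

### 1.3. Additive actions on the toric surface

**Lemma 1.3.1.** *Let $k$ be a perfect field, and let $\mathbb G_a$ act non-trivially on $k[\Gamma]$. After finitely many moves $U^\pm$ defined over $k$, the ring of invariants is generated by $x$ or by $y$. This generator vanishes on every irreducible closed subset that contains the vertex and is pointwise fixed.*

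*Proof.* We first lift the action to $k[u,v]$. For $n>1$, the smooth locus $V^\circ$ is stable, and $\mathbb A^2\setminus0\to V^\circ$ is a $\mu_n$-torsor. Units and line bundles on $V^\circ\times\mathbb A^1$ come from $V^\circ$. By the Kummer sequence, the pull-backs of the torsor by the action and by the projection are therefore isomorphic. The isomorphism is unique once normalized over $0\in\mathbb A^1$, so it defines an action. This action extends to $\mathbb A^2$ and preserves the grading.

By the theorem of Rentschler and Miyanishi [Ren, Miy1], its ring of invariants is $k[f]$, where $f$ is a coordinate over $\bar k$, and its fixed locus is a finite union of fibers of $f$. Take $f(0)=0$. The homogeneous components of $f$ are invariant, vanish at $0$ and have degree at most $\deg f$, so $f$ is homogeneous. It has a non-zero linear part, so its degree in $\mathbb Z/n$ is a unit. Thus $f^n$ generates the invariants of $k[\Gamma]$.

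Given a subset as in the statement, each component of its preimage in $\mathbb A^2$ is fixed and contains $0$. So $f^n$ vanishes on that subset.

It remains to reduce $f$ to a multiple of $u$ or $v$. Suppose that $f$ involves both variables. By the Jung–van der Kulk theorem [Jun, vdK], after possibly exchanging them, its top part for some weights $(1,N)$, $N\ge1$, is $\alpha(v-\beta u^N)^d$ with $\alpha\beta\ne0$. Here $\beta\in k$, because $k$ is perfect. Both $v^d$ and $u^{Nd}$ occur in $f$, so $d$ is a unit modulo $n$ and $N\equiv-q$. Replacing $v$ by $v-\beta u^N$ is thus a move, and it lowers $\deg_uf+\deg_vf$. ∎

### 1.4. Picard groups

**1.4.1.** We recall some standard facts on $\mathbb A^1$-fibrations [Miy2]. Let $S=\mathrm{Spec}\,A$ be a normal affine surface over an algebraically closed field $F$. Let $x\colon S\to\mathbb A^1$ be surjective, with $A\otimes_{F[x]} F(x)=F(x)[z]$.

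The minimal resolution of $S$ is open in a smooth surface $\widehat S$ with a $\mathbb P^1$-fibration over $\mathbb A^1$. The boundary is connected. It consists of a section $C$ and a vertical part $E$, which is negative definite, and we may assume that $E$ contains no $(-1)$-curve. Each fiber is a tree of smooth rational curves and can be contracted onto its component meeting $C$. This gives a $\mathbb P^1$-bundle, on which we choose a fiber coordinate $z_1$ with its pole along $C$. The singularities of $S$ are rational.

We also use [Lip, Theorem 12.1]. It concerns a proper morphism with fibers of dimension at most $1$ and vanishing $R^1\mathcal O$. A line bundle of non-negative degree on all curves in the fibers is relatively generated by its sections. If all these degrees vanish, it is trivial locally over the base.

**Lemma 1.4.2.** *Let $A$ be a framed algebra over an algebraically closed field $F$, with $\mathrm{Pic}(A)=0$. Then $A\simeq F[\Gamma]$. If moreover $n=1$, or if the base point is singular, then the frame is monomial.*

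*Proof.* We apply 1.4.1 to $x$. The closure of each component of a fiber of $S$ meets the boundary. Since the fibers of $\widehat S$ are trees, distinct components are disjoint in $S$, so each of them supports a Cartier divisor. A vertical principal divisor is the divisor of an element of $F(x)$. As $\mathrm{Pic}(A)=0$, all fibers of $S$ are irreducible.

A singular fiber of $\widehat S$, say over $x=c$, thus has a single $(-1)$-curve $O$. It is obtained from the $\mathbb P^1$-bundle by successive blow-ups, each centered on the preceding exceptional curve. The second center is the node of the fiber, and the last exceptional curve is $O$.

Suppose that some later center is not a node. Take the first such center, and let $\mu\ge2$ be the multiplicity of the curve containing it. The curves present at that stage form a chain that meets $C$ and does not contain $O$, so they belong to the boundary. All subsequent curves have multiplicity divisible by $\mu$. Hence $\frac1\mu\mathrm{div}(x-c)$ is an integral divisor on the resolution of $S$, of degree $0$ on the exceptional curves. It descends to a non-principal Cartier divisor on $S$, a contradiction.

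All centers after the first are therefore nodes. Subtracting a polynomial in $x$, we arrange that $z_1$ vanishes at the first center in each singular fiber. The valuation of $O$ is then monomial in $(x-c,z_1)$, with ratio $\theta_c=\mathrm{ord}_O(z_1)/\mathrm{ord}_O(x-c)\in(0,1)$. Hence
$$A=\bigoplus_{j\ge0} z_1^j\prod_c(x-c)^{-\lfloor j\theta_c\rfloor}F[x].$$
Comparison with Lemma 1.2.1 gives $z=\gamma z_1+g(x)$ with $\gamma\in F^*$, and $\sum_c\lfloor j\theta_c\rfloor=\lfloor jq/n\rfloor$ for all $j$.

Take $j=N$ and $j=N-1$, for a common denominator $N$. We find that there is no singular fiber if $n=1$, and exactly one, with $\theta_c=q/n$, if $n>1$. So $A\simeq F[\Gamma]$.

For $n=1$ every frame is monomial. If the base point is singular, it is the vertex, so $c=0$ and $g(0)=0$. The frame is then obtained from a monomial one by moves. ∎

**Lemma 1.4.3.** *Let $R$ be a complete discrete valuation ring with residue field $k$, and let $\mathcal A$ be a framed $R$-algebra. Then $\mathrm{Pic}(\mathcal A)\to\mathrm{Pic}(\mathcal A\otimes k)$ is bijective, and the non-smooth locus of $\mathrm{Spec}\,\mathcal A$ is proper over $R$.*

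*Proof.* Let $\mathcal B=\bigoplus_d\mathcal A_{\le d}\,t^d$ be the Rees algebra for the degree $a+b$, so that $\mathcal B/t=R[\Gamma]$. The stack
$$\mathcal P=[(\mathrm{Spec}\,\mathcal B\setminus V(\mathcal B_+))/\mathbb G_m]$$
is proper and flat over $R$. It contains $\mathrm{Spec}\,\mathcal A$ as the complement of the Cartier divisor $D=\{t=0\}$. This divisor is smooth over $R$ with irreducible fibers, so $\mathcal P$ is smooth along it. This proves the second assertion. It also shows that $\mathrm{Pic}(\mathcal A)=\mathrm{Pic}(\mathcal P)/\mathbb ZD$, and likewise on the special fiber $\mathcal P_k$.

The ring $k[\Gamma]$ is Cohen–Macaulay, and its top local cohomology lies in negative degrees. The same is therefore true of $\mathcal B\otimes k$. Hence $H^1(\mathcal P_k,\mathcal O)=H^2(\mathcal P_k,\mathcal O)=0$, so line bundles on $\mathcal P_k$ lift uniquely to all its thickenings. Grothendieck's existence theorem for proper stacks [Ols] gives $\mathrm{Pic}(\mathcal P)\simeq\mathrm{Pic}(\mathcal P_k)$. ∎

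## 2. Norms and affinoids associated with frames

From now on, $K$ is as in Theorem 1, with valuation ring $R$, uniformizer $\pi$ and residue field $k$.

### 2.1. Admissible weights

**2.1.1.** Let $S=\mathrm{Spec}\,A$ have a frame $e$ over $K$. A *weight* is a homomorphism $\rho$ from $\Lambda$ to the divisible hull of $|K^*|$. It is determined by its *radii* $\rho(\xi)$ and $\rho(\eta)$, and it defines a norm
$$\Big\|\sum c_me_m\Big\|_\rho=\max|c_m|\rho(m).$$
We call $\rho$ *admissible* if $|c^{m''}_{m,m'}|\le\rho(m+m'-m'')$ for all structure constants, and *strictly admissible* if these inequalities are strict. By 1.1.3, finitely many inequalities suffice. Both properties hold when the two radii are large, and persist when the radii increase.

**2.1.2.** Let $\rho$ be admissible. After a move $T_\chi$, we may assume that $\rho=1$. This requires a finite extension of $K$ only if $\rho(\Lambda)\not\subset|K^*|$. The unit ball $\mathcal A=\bigoplus Re_m$ is then a framed $R$-algebra. Its *reduction* $\mathcal A\otimes k$ is a domain, so the norm is multiplicative. The reduced frame is monomial exactly when $\rho$ is strictly admissible.

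The norm is the supremum norm on the affinoid
$$W(e,\rho)=\{|e_h|\le\rho(h)\ \text{ for } h\in H\}=\{|x|\le\rho(\xi),\ |y|\le\rho(\eta)\}.$$
The second equality holds because $\mathcal A$ is finite over $R[x,y]$. These affinoids exhaust $S^{\rm an}$. Thus $\mathcal O(S^{\rm an})$ consists of the series $\sum c_me_m$ converging for every weight, and $A$ is dense in it.

### 2.2. Comparison of two frames

**Proposition 2.2.1.** *Let $e^0$ and $e$ be frames of $A$ with the same base point $s$. Let $\|\cdot\|_0$ be the norm of a strictly admissible weight for $e^0$. Then every weight $\rho$ with $\rho(\xi)\ge\|x\|_0$ and $\rho(\eta)\ge\|y\|_0$ is strictly admissible for $e$.*

*Proof.* If $\rho$ is not admissible, multiply both radii by the least factor that makes it so. The new weight satisfies the hypothesis and is admissible, but not strictly. It therefore suffices to treat the case where $\rho$ is admissible. We may also assume $n>1$.

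We extend $K$, keeping it complete and discretely valued, so that $k$ is algebraically closed and both weights can be normalized to $1$. By Lemma 1.4.2, $A\otimes\overline K$ is not factorial. After a further finite extension, $S$ thus carries a non-principal Weil divisor $\Delta$.

Let $\mathcal A$ and $\mathcal A_0$ be the two unit balls. Since $\mathcal A$ is integral over $R[x,y]$, we have $\mathcal A\subset\mathcal A_0$. The map $\mathrm{Pic}(\mathcal A)\to\mathrm{Pic}(A)$ is injective, because $\pi$ is prime in $\mathcal A$. It factors through $\mathrm{Pic}(\mathcal A_0)$, which vanishes by Lemma 1.4.3. So $\mathrm{Pic}(\mathcal A)=0$, and the same lemma gives $\mathrm{Pic}(\mathcal A\otimes k)=0$. By Lemma 1.4.2, it remains to see that the reduction $\bar s$ of $s$ is a singular point of $\mathrm{Spec}(\mathcal A\otimes k)$.

Otherwise $\mathcal A$ is regular at $\bar s$. Changing $\Delta$ within its class, we may assume that its closure in $\mathrm{Spec}\,\mathcal A$ misses $\bar s$. The vertex of the special fiber of $\mathrm{Spec}\,\mathcal A_0$ maps to $\bar s$, so the closure of $\Delta$ in $\mathrm{Spec}\,\mathcal A_0$ misses this vertex. By the properness in Lemma 1.4.3, it misses the whole non-smooth locus. It is then Cartier, hence principal, a contradiction. ∎

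### 2.3. Reduction of analytic actions

**2.3.1.** Suppose that $\rho=1$ is admissible, and let $\sigma$ be a non-trivial analytic action of $\mathbb G_a^{\rm an}$ on $S^{\rm an}$. For $f\in\mathcal O(S^{\rm an})$, write $\sigma^*f=\sum_{l\ge0}f_l\tau^l$. This series is entire in $\tau$, so the minimum
$$\kappa=\min_{h\in H,\ l\ge1}\|(e_h)_l\|^{-1/l}$$
is attained. The disc $|\tau|\le\kappa$ preserves $W(e,1)$, whence
$$\|f_l\|\,\kappa^l\le\|f\|\qquad\text{for all } f \text{ and } l.\tag{2}$$
Choose $c$ with $|c|=\kappa$ in a totally ramified extension of $K$, and substitute $\tau=c\tau'$. Reduction gives an algebraic $\mathbb G_a$-action on $\mathcal A\otimes k$, defined over $k$. It is non-trivial by the choice of $\kappa$. We call it the *reduced action*.

**2.3.2.** Take $P\in R[x]$ as in Lemma 1.2.1(2), and $N$ such that $P^Ne_h\in R[x,z]$ for all $h$. For $j\ge N$, the substitution
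$$\sigma_j\colon(x,z)\mapsto(x,\ z+\tau P(x)^j)$$
sends $e_h$ into $e_h+R[x,z,\tau]$. It is thus a $\mathbb G_a$-action on $S$ for which the disc $|\tau|\le1$ preserves $W(e,1)$. The mirror frame provides similar actions fixing $y$.

## 3. Analytic isomorphisms between framed surfaces

### 3.1. Preliminaries

In this section $X$ and $Y$ admit frames, and we identify $X^{\rm an}$ with $Y^{\rm an}$ through $\Phi$. We fix a frame $e$ of $X$, of type $\Gamma$ and with base point $s$. We also fix a frame $e^0$ of $Y$ based at $s$, scaled so that the weight $1$ is strictly admissible. We denote the corresponding affinoid and unit ball by $W_0$ and $\mathcal A_0$.

Let $\mathcal F$ be the set of frames of $Y$ obtained by moves over $K$ from $e^0$ or from its mirror. The functions of a frame $e'\in\mathcal F$ are written $x',z',y'$.

### 3.2. The image of a large affinoid

**Proposition 3.2.1.** *Let $\rho$ be a strictly admissible weight for $e$, with values in $|K^*|$, such that $W=W(e,\rho)$ contains $W_0$. Then there is a frame $e'\in\mathcal F$ of type $\Gamma$ for which $\rho$ is strictly admissible, $W(e',\rho)=W$, and*
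$$\|x'-x\|_\rho<\rho(\xi),\qquad\|z'-z\|_\rho<\rho(\zeta).$$

*Proof.* We normalize $\rho=1$ and write $\|\cdot\|_W$ for the norm.

a) *Normalized frames.* For $e'\in\mathcal F$, let $\rho'$ be the weight with radii $\|x'\|_W$ and $\|y'\|_W$. It is strictly admissible by Proposition 2.2.1, and $W\subset W(e',\rho')$. For $m=(a,b)$, let $n'$ be the integer attached to the type of $e'$. Strict admissibility gives
$$\|(e'_m)^{n'}-x'^ay'^b\|_W<\rho'(m)^{n'},$$
so $\rho'(m)=\|e'_m\|_W\in|K^*|$. A move $T_\chi$ over $K$ thus makes $\rho'=1$, and we then call $e'$ *normalized*.

The unit ball $\mathcal A'$ of a normalized frame is contained in $\mathcal A_0$. Let $\mathfrak m\subset\mathcal O(Y)$ be the ideal of $s$, and let $L(e')$ be the image of $\mathcal A'\cap\mathfrak m$ in $\mathfrak m/\mathfrak m^2$. This is an $R$-lattice of rank at least $2$, generated by the $e'_h$. All these lattices lie in the one defined by $\mathcal A_0$. We can therefore choose a normalized $e'$ for which $L(e')$ is maximal.

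Let $W'=W(e',1)$, with norm $\|\cdot\|'$. The inclusion $W\subset W'$ induces a homomorphism of reductions $\mathcal A'\otimes k\to k[\Gamma]$ that respects the vertices. Let $\mathfrak p$ be its kernel.

b) *We have $W'=W$.* By 2.1.2 and symmetry, it suffices to show that $\|x\|'\le1$. Suppose that $\|x\|'>1$.

Consider the action $\sigma_j$ of 2.3.2 on $X$ as an analytic action on $Y^{\rm an}$, and let $\kappa$ be its radius relative to $W'$. Inequality (2) for $f=z$ gives
$$(\|P(x)\|')^j\,\kappa\le\|z\|'.$$
Since $P$ is monic, non-constant and has integral coefficients, $\|P(x)\|'>1$. So $\kappa<1$ for large $j$.

On the other hand, the unit disc preserves $W$. Hence for $f\in\mathcal A'$ and $l\ge1$,
$$\|f_l\|_W\,\kappa^l\le\|f\|_W\,\kappa^l<1.$$
This says that the reduced action on $\mathcal A'\otimes k$ fixes $V(\mathfrak p)$ pointwise. By Lemma 1.3.1, there are moves over $k$ after which the reduction of $x'$ or of $y'$ lies in $\mathfrak p$. We lift these moves to $R$, which changes neither $\mathcal A'$ nor $L=L(e')$.

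We now have, say, $\|x'\|_W<1$ and $\|y'\|_W\le1$. By a), $\|e'_h\|_W\le|\pi|$ for every generator other than $y'$. After normalizing again, the new lattice contains $y'$ and the elements $\pi^{-1}e'_h$ for all the other generators. It contains $L$, and strictly so, since $L/\pi L$ is not generated by one element. This contradicts maximality.

c) *Matching the frames.* The two reductions are now identified. Apply Lemma 1.3.1, in the frame $e'$, to an action on $k[\Gamma]$ whose ring of invariants is $k[x]$. After moves over $R$, and possibly passing to the mirror, we obtain $x'\equiv x$ modulo $\pi$.

In the reduction, compare the elements of degree at most $1$ on the generic fiber of $x$. This gives $z'\equiv\gamma z+g(x)$ with $\gamma\ne0$ and $g(0)=0$. Two more moves give $z'\equiv z$. The two frames then have the same type, since the type is read from the leading terms. ∎

### 3.3. Convergence of frames

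**Proposition 3.3.1.** *There are frames $e^{(i)}\in\mathcal F$ of type $\Gamma$ such that $e^{(i)}_h\to e_h$ in $\mathcal O(X^{\rm an})$ for all $h\in H$, and $\lambda(e^{(i)})\to\lambda(e)$.*

*Proof.* Let $\delta(i\xi+j\zeta)=i+2j$. It is positive on $\Gamma\setminus0$. Since $q<n$, the elements of $\Gamma$ with $\delta\le1$ are $0$ and $\xi$, and those with $\delta=2$ are $2\xi$ and $\zeta$.

Fix a strictly admissible weight $\rho_1$ for $e$, with values in $|K^*|$, and set $\rho_\mu=\rho_1\mu^{\delta}$. For large $M\in|K^*|$, let $e'$ be given by Proposition 3.2.1 for the weight $\rho_M$.

Normalize $\rho_M=1$ for a moment, and expand $x'$ and $z'$ in the basis $(e_m)$. The constant terms vanish, since the frames have the same base point. Multiplying $x'$ by a unit, we make its coefficient of $x$ equal to $1$. The coefficients of $x,x^2,z$ in $x',x'^2,z'$ form a matrix congruent to the identity. Replacing $z'$ by a suitable $\gamma z'+c_1x'+c_2x'^2$, we can therefore make its three coefficients equal to $0,0,1$. These changes are moves over $R$ congruent to the identity.

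Now $x'-x$ involves only terms with $\delta>\delta(\xi)$, and $z'-z$ only terms with $\delta>\delta(\zeta)$. Undoing the normalization, we obtain for $1\le\mu\le M$
$$\|x'-x\|_{\rho_\mu}<\frac\mu M\,\rho_\mu(\xi),\qquad\|z'-z\|_{\rho_\mu}<\frac\mu M\,\rho_\mu(\zeta),\tag{3}$$
where the norms are those of the frame $e$.

Let $\mu\ge1$ be minimal such that $\rho_\mu$ is admissible for $e'$, so that $\mu\le M$. The frames $e$ and $e'$ define two multiplicative norms on $\mathcal O(Y)$ for this weight. By (3), both restrict to the same Gauss norm on $K[x',z']$. They therefore agree, since $K(Y)=K(x',z')$.

By the density of $\mathcal O(X)$ and $\mathcal O(Y)$, the two reductions coincide (after a finite extension of $K$ if needed). In this reduction $x'=x$ and $z'=z$. The reduced frames are then equal by Lemma 1.2.1, so $\rho_\mu$ is strictly admissible for $e'$. By minimality, $\mu=1$.

Finally, normalize $\rho_1=1$ and take $\varepsilon\in R$ with $|\varepsilon|=1/M$. The unit balls of $\mathcal O(X)$ and $\mathcal O(Y)$ have the same quotient modulo $\varepsilon$, in which $x'=x$ and $z'=z$ by (3). Lemma 1.2.1 over the ring $R/\varepsilon$ gives
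$$e'_h\equiv e_h,\qquad\lambda(e')\equiv\lambda(e)\pmod\varepsilon.$$
We conclude by letting the radii of $\rho_1$ tend to infinity, with $M$ sufficiently large at each stage. ∎

### 3.4. Approximation by algebraic isomorphisms

**Proposition 3.4.1.** *Theorem 1 holds if $X$ and $Y$ admit frames.*

*Proof.* Let $G$ be the group generated by the moves, acting on $\mathcal M(\overline K)$. It is generated by connected algebraic groups. By [AFKKZ, §1], its orbits are locally closed and irreducible. Moreover, each orbit is the image of the map obtained by applying some fixed finite product of the generating groups to one of its points.

Passing to a subsequence in Proposition 3.3.1, and replacing $e^0$ by its mirror if necessary, we may assume that all $\lambda(e^{(i)})$ lie in $O_Y=G\cdot\lambda(e^0)$. Then $O_X=G\cdot\lambda(e)$ lies in the Zariski closure of $O_Y$. So $\dim O_X\le\dim O_Y$, with equality only if $O_X=O_Y$.

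Taking mirrors preserves the dimensions of orbits. The same argument applied to $\Phi^{-1}$ thus gives the opposite inequality. Hence $O_X=O_Y$, and we call this smooth $K$-variety $O$.

Let $p\mapsto w(p)$ be a word in the moves, with variable parameters $p$, such that $p\mapsto w(p)\lambda(e)$ maps onto $O$. Since $\operatorname{char}K=0$, this map is submersive at some $K$-point $p_0$. Set $w_1(p)=w(p_0)^{-1}w(p)$. By the implicit function theorem over $K$, there are $K$-points $p_i\to p_0$ such that $w_1(p_i)\lambda(e)=\lambda(e^{(i)})$ for large $i$.

The frame $f^{(i)}=w_1(p_i)e$ of $X$ thus has the same structure constants as the frame $e^{(i)}$ of $Y$. This defines an isomorphism $\varphi_i\colon X\to Y$ with $\varphi_i^*e^{(i)}=f^{(i)}$.

Let $\beta_i=\varphi_i^{-1}\circ\Phi$. Then $\beta_i^*f^{(i)}_h=\Phi^*e^{(i)}_h$ tends to $e_h$. By 1.2.2, each $e_h$ is a polynomial of bounded degree in the functions of $f^{(i)}$, and this polynomial tends to the $h$-th variable. Hence $\beta_i^*e_h\to e_h$, that is, $\beta_i\to\mathrm{id}$.

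For a fixed admissible $\rho$ and large $i$, the map $\beta_i$ sends $W(e,\rho)$ into itself. It is congruent there to the identity modulo a high power of $\pi$. It therefore restricts to an automorphism of $W(e,\rho)$ whose inverse satisfies the same congruence. So $\beta_i^{-1}\to\mathrm{id}$ as well. It follows that $\varphi_i=\Phi\beta_i^{-1}\to\Phi$ and $\varphi_i^{-1}=\beta_i\Phi^{-1}\to\Phi^{-1}$. ∎

## 4. Surfaces without frames

### 4.1. Uniqueness of the fibration

**4.1.1.** Let $S=\mathrm{Spec}\,A$ be a surface as in Theorem 1. The quotient by a non-trivial $\mathbb G_a$-action is a surjective $\mathbb A^1$-fibration $p\colon S\to Z$ over a smooth affine curve, trivial over a dense open subset.

Suppose that $Z=\mathrm{Spec}\,K[x]$. Write $A\subset K(x)[z]$, where $z$ is chosen so that the elements of $A$ of degree at most $1$ in $z$ form $K[x]\oplus K[x]z$. The coefficients of $z^j$ in the elements of degree at most $j$ form a fractional ideal $P_j^{-1}K[x]$. We set $d_j=\deg P_j$. This sequence is superadditive, and $d_1=0$.

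**Lemma 4.1.2.** *There is $N\ge1$ such that $d_{j+N}=d_j+d_N$ for all $j\ge 0$.*

*Proof.* We work over $\overline K$, with the notation of 1.4.1. Since $E$ is negative definite, there is a largest divisor $D_j$ supported on $E$ such that $jC+D_j$ has non-negative degree on each component of $E$. It is effective, because the zero divisor satisfies this condition.

If $f\in A$ has degree at most $j$, then the part of $-\mathrm{div}(f)$ supported on $E$ also satisfies the condition. The elements of degree at most $j$ are thus the sections of $\mathcal O(jC+D_j)$. This bundle has non-negative degree on all fiber components, so it is generated by its sections.

Consequently, with respect to $z_1$, the maximal pole order of a leading coefficient at $x=c$ is the multiplicity in $D_j$ of the component of that fiber meeting $C$. Passing from $z_1$ to $z$ changes the sum of these orders by a linear function of $j$. It remains to choose $N$ such that $NC+D_N$ has degree $0$ on each component of $E$. Then $D_{j+N}=D_j+D_N$. ∎

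**Proposition 4.1.3.** *If $S$ has no frame, then $p$ is invariant under every analytic $\mathbb G_a$-action on $S^{\rm an}$.*

*Proof.* If $Z\not\simeq\mathbb A^1$, every analytic map from the affine line to $Z^{\rm an}$ is constant [Ber, Theorem 4.5.1]. So we assume that $Z=\mathbb A^1$, and we set $\theta=d_N/N$. The exponents of the leading terms $x^iz^j$ of $A$ form the finitely generated semigroup
$$\Gamma'=\{(i,j)\mid j\ge0,\ i\ge-d_j\}.$$
The periodic sequence $\lfloor j\theta\rfloor-d_j\ge0$ is not identically zero, for otherwise Lemma 1.2.1 would provide a frame.

The quotient of the normalization of $k[\Gamma']$ by $k[\Gamma']$ is thus infinite-dimensional and killed by a power of $x$. So the non-normal locus of $\mathrm{Spec}\,k[\Gamma']$ is the irreducible curve $x=0$. Every $\mathbb G_a$-action preserves this curve. Since all units of the normalization are constant, the action fixes $x$. It therefore has the form
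$$(x,z)\mapsto(x,\ z+g(x,\tau)).\tag{4}$$

Choose finitely many $e_h\in A$, including $x$ and $z$, with monic leading terms whose exponents generate $\Gamma'$. Choose a basis $(e_m)_{m\in\Gamma'}$ of $A$ consisting of monomials in them and containing $x$ and $z$. Lift a finite set of binomial relations of $\Gamma'$ to $A$.

Consider weights $\rho(i,j)=r^it^j$ with $r,t\in|K^*|$. Fix $r$ large, and then $t_1$ large. For $t\ge t_1$, all the additional terms in the lifted relations are smaller than the binomial terms. As in 2.1.2, we obtain a multiplicative norm with reduction $k[\Gamma']$, and 2.3.1 applies to its affinoid.

Let $\sigma$ be an analytic action that does not fix $x$, and write $\sigma^*e_h=\sum c_{h,l,m}e_m\tau^l$. Then $\kappa^{-1}$ is the maximum of the numbers
$$\big(|c_{h,l,m}|\,\rho(m-h)\big)^{1/l},\qquad l\ge1.$$
Those with $e_h=x$ do not decrease with $t$, so $\kappa^{-1}\ge\epsilon$ for some $\epsilon>0$ and all $t\ge t_1$. At $t=t_1$, only finitely many of these numbers exceed $\epsilon/2$, because the series are entire. Those for which $m$ has smaller $z$-degree than $h$ decrease to $0$ as $t$ grows. For large $t$, none of them attains the maximum.

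The reduced action is then non-trivial, and no term of it lowers the $z$-degree of a generator. This contradicts (4). ∎

### 4.2. Proof of Theorem 1

By 2.3.2, a framed surface has two $\mathbb G_a$-actions with no common non-constant analytic invariant. By Proposition 4.1.3, either both $X$ and $Y$ have frames or neither does. The first case is Proposition 3.4.1, so we assume the second.

We use the following consequence of Newton polygons: an analytic function on a punctured disc with finitely many zeros is meromorphic at the puncture. Hence an analytic function with finitely many zeros on a smooth affine curve is regular.

By Proposition 4.1.3, $p_Y\circ\Phi$ is invariant under the action on $X$. It thus factors through $p_X$ over a dense open subset of $Z_X$. Since $p_X$ is flat and surjective, the factorization is locally bounded and extends over all of $Z_X^{\rm an}$. By symmetry, we get an isomorphism $Z_X^{\rm an}\simeq Z_Y^{\rm an}$, which is algebraic by the fact just recalled. We identify the two curves with $Z$.

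Choose a non-zero $d\in\mathcal O(Z)$ such that both fibrations are trivial over $Z^\circ=\{d\ne0\}$, with fiber coordinates $z\in\mathcal O(X)$ and $z'\in\mathcal O(Y)$. Analytic automorphisms of the affine line are affine, so
$$\Phi^*z'=u\,(z+g)$$
with $u$ and $g$ analytic on $Z^\circ$. The function $u$ has no zeros, so it is regular. For large $N$, the function $d^Ng$ is then analytic on $X^{\rm an}$, hence on $Z^{\rm an}$.

Choose $M$ such that $z\mapsto z+\tau d^M$ is a $\mathbb G_a$-action on $X$. Write $g=g_0+d^Mg_1$ with $g_0\in\mathcal O(Z^\circ)$ and $g_1\in\mathcal O(Z^{\rm an})$. Take $g_{1,i}\in\mathcal O(Z)$ converging to $g_1$. The automorphisms
$$\beta_i\colon z\mapsto z+d^M(g_{1,i}-g_1)$$
of $X^{\rm an}$ tend to the identity, as do their inverses. Each $\varphi_i=\Phi\circ\beta_i$ is an analytic isomorphism that is birational, since $\varphi_i^*z'=u(z+g_0+d^Mg_{1,i})$. A rational function that is everywhere analytic is regular, so $\varphi_i$ is an algebraic isomorphism. This completes the proof. ∎

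**Example 4.2.1.** For non-constant $P,Q\in K[w]$, let $S_{P,Q}\subset\mathbb A^4$ be the surface of [BD2] given by
$$yu=xP(x),\qquad vx=uQ(u),\qquad yv=P(x)Q(u).$$
Suppose that $P(0)P'(0)\ne0$. By Theorem 1 and the algebraic classification in [BD2], $S_{P,Q}^{\rm an}\simeq S_{P',Q'}^{\rm an}$ if and only if, after possibly exchanging $P$ and $Q$,
$$P'(w)=\alpha P(\beta w+a),\qquad Q'(w)=\gamma Q(\delta w+b)$$
for some $\alpha,\beta,\gamma,\delta\in K^*$ and $a,b\in K$. Moreover, the huge group $\mathrm{Aut}(S_{P,Q})$ described there is dense in $\mathrm{Aut}(S_{P,Q}^{\rm an})$.
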